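\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\title[Almost-prime values at prime arguments]{Almost-prime values of reducible polynomials and their translates at prime arguments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a product of $g$ irreducible polynomials, of total degree $G$, satisfying the usual local condition. We show that $H(p)$ has at most $G+g\log G+O(g)$ prime factors for infinitely many primes $p$, improving a theorem of Franze and Kao and each of their numerical values. For almost all translates of the factors we remove the logarithm and obtain the bound $G+3g-1$. If $h$ is irreducible of degree $k$, then $h(p+a)$ infinitely often has at most $k+2$ prime factors, for all but $O_k(1)$ admissible integers $a$.
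\end{abstract}

\maketitle

\section{Introduction}

Call a finite family of nonconstant irreducible polynomials in $\mathbb{Z}[X]$ \emph{admissible} if no two are proportional and their product has no fixed prime divisor. Writing $\Omega$ for the number of prime factors counted with multiplicity, we prove two theorems.

\begin{theorem}\label{Th:1}
\normalfont
Let $H=h_1\cdots h_g$ have degree $G$, where the family $X,h_1,\ldots,h_g$ is admissible. For $0<u\le\frac12$, put
\[
\Phi_g(u)=\sum_{i=2}^{g+2}\frac1i+\log\frac{4}{u(1-u)}-\frac{1-u}{2}+\frac{u}{g+3}\left(1+2g\log\frac{2}{1-u}-6\log\frac{1+3u}{2u}\right),
\]
and let $r=\lfloor(1+u)G+g\Phi_g(u)\rfloor$. Then, for all large $x$,
\begin{equation}\label{count}
\#\{x<p\le 2x:\Omega(H(p))\le r\}\gg\frac{x}{\log^{g+1}x}.
\end{equation}
For every $g$ and $G$, a suitable $u$ gives
\begin{equation}\label{r_simple}
r\le G+g\log(G+4g)+\tfrac32g+\tfrac52 .
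\end{equation}
When each $h_i$ has degree $k$, the values in Table~\ref{T:new} are permissible.
\end{theorem}

\begin{table}[h]
\begin{tabular}{|c|r|r|r|r|r|r|r|r|r|r|r|r|}\hline
$g\setminus k$&3&4&5&6&7&8&9&10&11&12&13&14\\ \hline\hline
2&14&17&19&21&23&26&28&30&32&34&37&39\\ \hline
3&22&26&29&33&36&40&43&46&49&53&56&59\\ \hline
4&31&36&40&45&49&54&58&62&67&71&75&80\\ \hline
\end{tabular}
\vspace{6pt}
\caption{Values of $r$ from Theorem~\ref{Th:1}}\label{T:new}
\end{table}

Our principal result is that, outside a thin set of translates, three extra primes per factor suffice, whatever the degrees and the number of factors.

\begin{theorem}\label{Th:2}
\normalfont
Let $k_1,\ldots,k_g$ be positive integers with sum $G$. There is a $\delta=\delta(G)>0$ for which the following hold for all $B\ge1$.
\begin{enumerate}
\item[(a)] Let $h_i$ be irreducible of degree $k_i$. For all but $O_G(B^{g-\delta})$ of the integer vectors $(a_1,\ldots,a_g)\in[-B,B]^g$ such that $X,h_1(X+a_1),\ldots,h_g(X+a_g)$ is admissible, there are infinitely many primes $p$ with
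\[
\Omega\bigl(h_1(p+a_1)\cdots h_g(p+a_g)\bigr)\le G+3g-1 .
\]
\item[(b)] Let $h$ be irreducible of degree $k$. For all but $O_k(1)$ of the $a\in\mathbb{Z}$ such that $X,h(X+a)$ is admissible, there are infinitely many primes $p$ with
\[
\Omega(h(p+a))\le k+2 .
\]
\item[(c)] Consider the admissible families $X,h_1,\ldots,h_g$ with $\deg h_i=k_i$ and all coefficients in $[-B,B]$. For all but $O_G(B^{G+g-\delta})$ of them, there are infinitely many primes $p$ with
\[
\Omega\bigl(h_1(p)\cdots h_g(p)\bigr)\le G+C_0\,g\log\log(3G/g),
\]
where $C_0$ is an absolute constant.
\end{enumerate}
\end{theorem}

For large $B$ there are $\asymp B^g$ vectors in (a), provided that no $h_i$ has a fixed prime divisor, and $\asymp B^{G+g}$ families in (c). In all three parts the polynomials are fixed while $p\to\infty$.

For $g=1$, Richert~\cite{Ric} obtained $k+1$ prime factors at integer arguments and $2k+1$ at prime arguments. The latter was reduced to $2$ for $k=1$ by Chen~\cite{Chen}, and to $k+c\log k+O(1)$ in general by Irving~\cite{Irv}, with $c=3.120\ldots$, and Kao~\cite{Kao}, with $c=1.187\ldots$. Under the Elliott--Halberstam conjecture Richert's method gives $k+1$ at prime arguments (see~\cite{Irv}). Theorem~\ref{Th:2}(b) comes within one of this conditional bound.

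For $g\ge2$ factors of degree $k$, the classical bound at prime arguments is $2gk+O(g\log gk)$, due to Halberstam and Richert~\cite{HR} and refined by Diamond and Halberstam~\cite{DH}. Franze and Kao~\cite{FK} extended Irving's method and proved \eqref{count}, for $k$ large in terms of $g$, with
\[
r=gk+c_1g^{3/2}k^{1/2}+c_2g^2+O(g\log gk),\qquad c_1,c_2=O(1).
\]
Theorem~\ref{Th:1} removes the two middle terms and the restrictions on the degrees, and it lowers every entry of Table~\ref{T:old}. Its shape $G+g\log G+O(g)$ is that of the classical bound at \emph{integer} arguments~\cite[Chapter 10]{HR}. Theorem~\ref{Th:2} goes below that shape.

\begin{table}[h]
\begin{tabular}{|c|r|r|r|r|r|r|r|r|r|r|r|r|}\hline
$g\setminus k$&3&4&5&6&7&8&9&10&11&12&13&14\\ \hline\hline
2&15&18&21&23&26&29&31&33&36&38&40&43\\ \hline
3&25&30&35&39&43&47&51&55&59&62&66&70\\ \hline
4&35&43&50&56&63&68&74&79&85&90&95&100\\ \hline
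\end{tabular}
\vspace{6pt}
\caption{The better of the values of $r$ in \cite{DH} and \cite{FK}}\label{T:old}
\end{table}

For Theorem~\ref{Th:1} we combine Selberg and Richert weights, as in work of Heath-Brown~\cite{HB} and Maynard~\cite{May1} on almost-prime tuples. We use Irving's idea of replacing primality by an upper bound sieve once the Bombieri--Vinogradov range is exhausted.

The logarithm in \eqref{r_simple} comes from sifting $g+1$ polynomials at once when a prime divisor close to $x$ has used up most of the level of distribution. For Theorem~\ref{Th:2} we replace each polynomial, including $X$, by a block of many candidates. Under Maynard--Tao weights~\cite{May2} of very small level, every block contains a sifted value with high probability. A large prime divisor in one block can then be counted by a \emph{linear} sieve that ignores the other blocks. Blocks and second moments were used with these weights by Banks, Freiberg and Maynard~\cite{BFM}, and density statements were deduced from the Maynard--Tao theorem in~\cite{GKKL}.

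\section{Main Sieve Setup}

Let $(P_j)_{j\in\cJ}$ be an admissible family. The letter $q$ always denotes a prime. Let $\rho_j(q)$ and $\rho(q)$ count the roots modulo $q$ of $P_j$ and of $\prod_jP_j$. For large $q$ this product has no repeated root modulo $q$. By \cite[Proposition 10.1]{DH},
\begin{equation}\label{mertens}
\sum_{q\le t}\frac{\rho_j(q)\log q}{q}=\log t+O(1).
\end{equation}
Fix a small $\eta>0$, put $\kappa=e^\gamma\eta$, and let $A$ be the set of $n\in(x,2x]$ for which no $P_j(n)$ has a prime factor below $x^\eta$. We write
\[
V=\prod_{q<x^\eta}\left(1-\frac{\rho(q)}{q}\right)\asymp(\eta\log x)^{-\#\cJ},\qquad
\av{\Psi}=\frac{1}{xV}\sum_{n\in A}\Psi(n).
\]
If $P_j$ has the form $X+b$, then $\one_j$ is the indicator that $P_j(n)$ is prime. By $o(1)$ we mean a quantity with $\lim_{\eta\to0}\limsup_{x\to\infty}|o(1)|=0$, all other parameters being fixed.

We compute main terms in the usual Poisson model. A \emph{configuration} is a finite subset $S$ of $\cJ\times[\eta,1)$. Its $j$th part is $S_j\subset[\eta,1)$, and $\|S\|$ is the sum of its real coordinates. Each $n\in A$ has a configuration $\xi(n)$, given by
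\[
\xi_j(n)=\{\log q/\log x:\ q\mid P_j(n),\ q<x\}.
\]
Define a measure on configurations by
\[
\int\psi(S)\,dS=\sum_{l\ge0}\frac1{l!}\sum_{j_1,\ldots,j_l\in\cJ}\int_{[\eta,1)^l}\psi\bigl(\{(j_1,\alpha_1),\ldots,(j_l,\alpha_l)\}\bigr)\frac{d\alpha_1}{\alpha_1}\cdots\frac{d\alpha_l}{\alpha_l}.
\]
Counting subsets of each size gives
\begin{equation}\label{split}
\int\sum_{S\subset Q}\psi(S,Q\setminus S)\,dQ=\iint\psi(S,S')\,dS\,dS'.
\end{equation}
Let $\E$ denote expectation for a random configuration $\xi$ with law $\eta^{\#\cJ}dS$. Its parts are independent Poisson processes of intensity $d\alpha/\alpha$, and restrictions to disjoint intervals are independent.

A \emph{divisor sum of level $\theta$} is a function $\Psi(\xi)=\sum_{S\subset\xi}\psi(S)$, where $\psi$ is Riemann integrable, is independent of $x$, and vanishes for $\|S\|>\theta$. We allow $\psi$ to depend on $\eta$, subject to
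\begin{equation}\label{tame}
|\psi(S)|\le\eta^{-C}C^{\#S}
\end{equation}
with $C$ independent of $\eta$. A product of divisor sums is a divisor sum, and the levels add. By \eqref{split}, $\E\Psi=\int\psi\,dS$. We regard $\Psi$ as a function on $A$ through $\xi(n)$. For fixed $\eta$ this function is bounded independently of $x$.

\begin{lemma}\label{L:transfer}
Let $\Psi$ be a divisor sum of level $\theta$. If $\theta<1$, then $\av{\Psi}=\E\Psi+o(1)$. If $\theta<\frac12$ and $P_j=X+b$, then
\[
\av{\one_j\Psi}=\kappa\,\E\bigl(\Psi|_{\xi_j=\emptyset}\bigr)+o(1).
\]
\end{lemma}

\begin{proof}
A term of $\Psi$ corresponds to conditions $d_i\mid P_i(n)$ for $i\in\cJ$, where $d=\prod d_i\le x^\theta$ is squarefree and has no prime factor below $x^\eta$. These conditions define $\prod_i\prod_{q\mid d_i}\rho_i(q)=O_\eta(1)$ classes modulo $d$. Put $c=(1-\theta)/2$. By the fundamental lemma \cite[Lemma 6.8]{FI} at level $x^c$, each class contains
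\[
\frac{xV}{d}\bigl(1+O(e^{-c/\eta})\bigr)+O(x^{3c/2})
\]
elements of $A$, with constants independent of $\eta$. The last term is negligible when summed over $d$. By \eqref{mertens}, the masses $\rho_i(q)/q$ at the points $\log q/\log x$ converge weakly to $d\alpha/\alpha$ on $[\eta,1]$. Since $\#S\le1/\eta$ on the support of $\psi$, we obtain
\[
\limsup_{x\to\infty}|\av{\Psi}-\E\Psi|\ll e^{-c/\eta}\int|\psi|\,dS .
\]
The integral is at most $\eta^{-O(1)}$ by \eqref{tame}, which proves the first claim.

For the second, we have $d_j=1$, and $n+b$ lies in reduced classes modulo $d$. We sift the primes in each class, with density $(\rho(q)-1)/(q-1)$ and with $c=(\frac12-\theta)/2$. The remainders are negligible by the Bombieri--Vinogradov theorem, in the weighted form \cite[Lemma 3.5]{HR}. The factor $xV$ is replaced by
\[
\frac{x}{\log x}\prod_{q<x^\eta}\left(1-\frac{\rho(q)-1}{q-1}\right)=\frac{xV}{\log x}\prod_{q<x^\eta}\left(1-\frac1q\right)^{-1}\sim\kappa xV.\qedhere
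\]
\end{proof}

\section{Linear and Selberg Sieves}

Let $F$ and $f$ be the functions of the linear sieve \cite[Section 12.1]{FI}. The function $F$ decreases and $f$ increases, both are $1+O(e^{-s})$ as $s\to\infty$, and
\begin{equation}\label{Ff}
F(s)=\frac{2e^\gamma}{s}\quad(0<s\le3),\qquad f(4)=\frac{e^\gamma\log3}{2},\qquad (sf(s))'=F(s-1)\quad(s>2).
\end{equation}

\begin{lemma}\label{L:linear}
Let $\eta\le z_0<z<1$ and $\theta>0$. There are divisor sums $L^\pm=L^\pm_{z_0,z,\theta}(\xi_j)$ of level $\theta$, with coefficients in $\{0,\pm1\}$ and depending only on $\xi_j\cap[z_0,z)$, such that
\[
L^-\le\one_{\{\xi_j\cap[z_0,z)=\emptyset\}}\le L^+,\qquad
\E L^+\le\frac{z_0}{z}F\Bigl(\frac\theta z\Bigr),\qquad \E L^-\ge\frac{z_0}{z}f\Bigl(\frac\theta z\Bigr).
\]
For $L^-$ we assume $\theta\ge2z$.
\end{lemma}

\begin{proof}
Take Rosser's weights. The set $\alpha_1>\cdots>\alpha_l$ has coefficient $(-1)^l$ if $\alpha_1+\cdots+\alpha_{i-1}+3\alpha_i<\theta$ for all odd $i\le l$ (for $L^+$), or all even $i\le l$ (for $L^-$), and coefficient $0$ otherwise. For $\theta\ge z$, apply the Rosser--Iwaniec main term bounds \cite[Chapter 11 and Section 12.1]{FI} to the primes in $[x^{z_0},x^z)$, with density $1/q$ and level $x^\theta$, and let $x\to\infty$. If $z_0<\theta<z$, then $L^+$ and the claimed bound are both unchanged when $z$ is replaced by $\theta$. If $\theta\le z_0$, then $L^+=1$ and the bound is trivial.
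\end{proof}

We turn to Selberg's weights. Let $\sigma$ be $e^\gamma$ times the law of $\|\xi_j\|$, that is, the image of $\kappa\,dS_j$ under $\|\cdot\|$. As $\eta\to0$, the variable $\|\xi_j\|$ increases to one with Dickman's distribution, whose density on $[0,1]$ is $e^{-\gamma}$ (see \cite[Chapter 4]{ABT}). Hence
\begin{equation}\label{dickman}
\sigma[0,t)\ge t\quad\text{and}\quad\lim_{\eta\to0}\sigma[0,t)=t\qquad(0<t\le1).
\end{equation}

Let $\cM\subset\cJ$ have $m$ elements. Let $y$ be a bounded function on $[0,\infty)^{\cM}$, supported on $\sum t_j<\vartheta$, and continuous off finitely many hyperplanes $t_j=c$ or $\sum t_j=c$ with $c>0$. For configurations indexed by $\cM$, write $y(S)=y((\|S_j\|)_j)$, and define a divisor sum of level $\vartheta$ by
\[
\Lambda_y=\sum_{S\subset\xi}\lambda(S),\qquad\lambda(S)=\kappa^{m/2}(-1)^{\#S}\int y(S\cup S')\,dS'.
\]

\begin{lemma}\label{L:selberg}
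\begin{enumerate}
\item[(i)] We have $\E\Lambda_y^2=\int y^2\,d\sigma^m$.
\item[(ii)] If $j\in\cM$ and $\xi_j$ has no point below $\vartheta$, then $\Lambda_y=\kappa^{-1/2}\Lambda_{y'}$, where $y'=\int y\,d\sigma(t_j)$ is a function of $m-1$ variables.
\item[(iii)] Adding a point $\alpha$ to $\xi_j$ changes $\Lambda_y$ into $\Lambda_{y''}$, where $y''(\mathbf t)=y(\mathbf t)-y(\mathbf t+\alpha\mathbf e_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (ii) and (iii) are immediate from the definition. For (i), expand the square and let $S''$ be the intersection of the two subsets. Then \eqref{split} gives
\[
\E\Lambda_y^2=\int\left(\int\lambda(S\cup S'')\,dS\right)^2dS''.
\]
By \eqref{split} again, the inner integral is
\[
\pm\kappa^{m/2}\int y(S''\cup Q)\sum_{S\subset Q}(-1)^{\#S}\,dQ=\pm\kappa^{m/2}y(S'').\qedhere
\]
\end{proof}

\section{An Auxiliary Sieve}\label{S:aux}

This section is needed only for Theorem~\ref{Th:2}. Put
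\begin{equation}\label{beta}
\beta=\left(1+\frac{g}{1000G}\right)^{-1},\qquad z=\frac\beta v,
\end{equation}
where $v\ge14$ depends only on $g$ and $G$. We choose $\ve$ small in terms of $G$, and then $K$ large in terms of $G$ and $\ve$. Only then is the admissible family given, after which $\eta$ is taken small and finally $x$ large. Implied constants depend only on $G$. In particular, $K$ does not depend on the polynomials.

Suppose that $\cM$ is a disjoint union of at most $g+1$ \emph{blocks}, each of size $K$, and that $\cJ$ is either $\cM$ or $\cM\cup\{*\}$. All the $P_j$ have degree at most $G$. Let $R_j$ be the indicator that $\xi_j$ has no point below $\ve$. Set $D=1$ if $\cJ=\cM$, and $D=(\ve/\eta)R_*$ otherwise.

Let $\nu=K^{-1}(\log K)^{-3/2}$. Let $\phi(t)=c/t$ on $[\nu,\ve/4]$ and $\phi=0$ elsewhere, with $c>0$ chosen so that $\int\phi^2=1$, and put $\mu=(\int\phi)^2$. As $K\to\infty$ we have $c^2\sim\nu$, and so
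\begin{equation}\label{mu}
K\mu\sim(\log K)^{1/2},\qquad m\int t\phi(t)^2\,dt\ll(\log K)^{-1/2}.
\end{equation}
Our Maynard--Tao weight is
\[
w=\Lambda_y^2,\qquad y(\mathbf t)=\one_{\{\sum t_j<\ve\}}\prod_{j\in\cM}\phi(t_j).
\]
It has level $2\ve$. For $E\subset\cM$, let $w_E$ be $w$ with $\xi_j$ replaced by $\emptyset$ for $j\in E$. Then $w=w_E$ whenever $R_j=1$ for all $j\in E$. We claim that
\begin{equation}\label{wE}
\E w_E=(\mu/\kappa)^{\#E}\bigl(1+O(\ve^5)\bigr)\qquad(\#E\le2).
\end{equation}
Indeed, by Lemma~\ref{L:selberg} and \eqref{dickman}, as $\eta\to0$,
\[
\kappa^{\#E}\,\E w_E\longrightarrow\int\Bigl(\int y\prod_{j\in E}dt_j\Bigr)^2\prod_{j\in\cM\setminus E}dt_j .
\]
The square is at most $\mu^{\#E}\prod_{j\notin E}\phi(t_j)^2$, with equality when $\sum_{j\notin E}t_j<\ve/2$. By Markov's inequality and \eqref{mu}, this condition fails with probability at most $\ve^5$ under the density $\prod\phi(t_j)^2$. This proves \eqref{wE}.

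\begin{lemma}\label{L:variance}
Let $Y\ge0$ be a divisor sum in a single part, of level $\beta/2$, with coefficients $O(1)$, and depending only on the points in $[\ve,1)$. Suppose that $\overline Y:=\E Y/(e^\gamma\ve)\ll1$. For a block $\cB$, put
\[
N_Y=\frac{1}{K\mu}\sum_{j\in\cB}R_jY(\xi_j).
\]
Then $\av{wD(N_Y-\overline Y)^2}\ll\ve^5$.
\end{lemma}

\begin{proof}
Let $R_j^\pm=L^\pm_{\eta,\ve,\sqrt\ve}(\xi_j)$. Since $\E R_j=\eta/\ve$, Lemma~\ref{L:linear} gives $\E R_j^\pm=(\eta/\ve)(1+O(\ve^5))$. For a product of at most three of the $R_j$ we use the vector sieve inequalities (cf.~\cite{BF})
\[
\prod_jR_j^+-\sum_j(R_j^+-R_j^-)\prod_{i\ne j}R_i^+\le\prod_jR_j\le\prod_jR_j^+.
\]
Let $E\subset\cB$ with $\#E\le2$. In $wD\prod_{j\in E}R_jY(\xi_j)$ we replace $w$ by $w_E$ and apply these inequalities. This gives upper and lower bounds that are divisor sums of level at most $2\ve+3\sqrt\ve+\beta<1$. In each of their terms the factors are independent under $\E$. Lemma~\ref{L:transfer} and \eqref{wE} therefore give
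\[
\Bigl\langle wD\prod_{j\in E}R_jY(\xi_j)\Bigr\rangle=(\mu\overline Y)^{\#E}\bigl(1+O(\ve^5)\bigr)+o(1).
\]
Thus $\av{wD}=1+O(\ve^5)$ and $\av{wDN_Y}=\overline Y+O(\ve^5)$, while the off-diagonal terms of $\av{wDN_Y^2}$ total $\overline Y^2+O(\ve^5)$. For large $x$ the integer $P_j(n)$ has at most $G/\ve+1$ prime factors $\ge x^\ve$, so $Y(\xi_j(n))\ll2^{G/\ve}$. The diagonal terms are therefore $O(2^{G/\ve}/(K\mu))$, which is $O(\ve^5)$ by \eqref{mu}. Expanding the square completes the proof.
\end{proof}

Let $\chi_j$ be $e^\gamma z$ times the indicator that $\xi_j$ has no point below $z$. For any block $\cB$, and for a block $\cB_0$ consisting of polynomials $X+b$, put
\[
Z_{\cB}=\frac1{K\mu}\sum_{j\in\cB}\chi_j,\qquad\Pi=\frac1{K\mu}\sum_{j\in\cB_0}\one_j .
\]

\begin{lemma}\label{L:good}
There is a set $\cG\subset A$ with $\av{wD\one_{A\setminus\cG}}\ll\ve^3$, on which $Z_{\cB}\ge f(7)-2\ve$ for every block $\cB$. If a block $\cB_0$ as above is given, we may also arrange that
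\[
\Pi\le4/\beta+\ve\quad\text{on }\cG,\qquad\av{wD\Pi\one_{A\setminus\cG}}\ll\ve^3 .
\]
\end{lemma}

\begin{proof}
Let $Y^\pm=e^\gamma zL^\pm_{\ve,z,\beta/2}$. Lemma~\ref{L:variance} applies to $Y_1=Y^+$ and $Y_2=Y^+-Y^-$, and
\[
Z_{\cB}\ge N_{Y_1}-N_{Y_2},\qquad\overline Y_1-\overline Y_2\ge f(v/2)\ge f(7).
\]
For $\cB_0$ we also take $Y_0=L^+_{\ve,\beta/2,\beta/2}$, so that $\Pi\le N_{Y_0}$ and $\overline Y_0\le4/\beta$. Let $\cG$ be the set where each of these $O(1)$ sums $N_Y$ is within $\ve$ of $\overline Y$. The bound for $\av{wD\one_{A\setminus\cG}}$ is Chebyshev's inequality. The last assertion follows from $\Pi\le\overline Y_0+|N_{Y_0}-\overline Y_0|$ and the Cauchy--Schwarz inequality.
\end{proof}

\section{Richert Weights}

Let $\cB_1,\ldots,\cB_g$ be nonempty subsets of $\cJ$, with $\deg P_j=k_i$ for $j\in\cB_i$, and let $G=\sum k_i$. For any $0<\beta<1$, we use Richert's weights~\cite{Ric} in the form
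\[
T_j=\sum_{\alpha\in\xi_j,\ \alpha<\beta}\left(1-\frac\alpha\beta\right),\qquad T=\sum_{i=1}^g\min_{j\in\cB_i}T_j .
\]

\begin{lemma}\label{L:richert}
Fix $\eta$, and let $\omega\ge0$ be a function on $A$, bounded independently of $x$. Suppose that $\av{\omega}\gg1$ and $\av{\omega T}\le C\av{\omega}$ for large $x$. If $r$ is an integer with $r+1>G/\beta+C$, then there are $\gg xV$ elements $n\in A$ such that
\[
\omega(n)>0\quad\text{and}\quad\sum_{i=1}^g\min_{j\in\cB_i}\Omega(P_j(n))\le r .
\]
\end{lemma}

\begin{proof}
Choose $C'$ with $C<C'<r+1-G/\beta$. Markov's inequality gives $\av{\omega\one_{\{T\le C'\}}}\gg1$, so $\gg xV$ elements have $\omega>0$ and $T\le C'$. Discard those for which some $P_j(n)$ is divisible by $q^2$ with $x^\eta\le q<x^\beta$. There are $O(x^{1-\eta}+x^\beta)$ of them. Primes $q\ge x^\beta$ have $1-\log q/(\beta\log x)\le0$, so the remaining $n$ satisfy
\[
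\Omega(P_j(n))\le\frac{\log|P_j(n)|}{\beta\log x}+T_j=\frac{\deg P_j}{\beta}+T_j+O\left(\frac1{\log x}\right).
\]
Take the minimum over each $\cB_i$ and sum over $i$.
\end{proof}

\section{Approximating the Weighted Sums}

We first construct the weight for Theorem~\ref{Th:1}. Here $P_0=X$, $P_i=h_i$ and $\cB_i=\{i\}$. Given $0<u\le\frac12$ and $0<\theta<1$, put
\[
\beta=\frac{\theta}{1+u},\qquad\vartheta=\frac{u\beta}{2},\qquad\alpha_0=\frac{(1-u)\beta}{2},
\]
so that $\beta+2\vartheta=\theta$, $\alpha_0+2\vartheta=\theta/2$ and $\vartheta\le\alpha_0$. Let $\mathbb M$ denote the mean over $s\in[0,1]$ with density proportional to $s^2(1-s)^{g-1}$. By the beta integral,
\begin{equation}\label{moments}
\mathbb M s=\frac{3}{g+3},\qquad\mathbb M\log\frac1s=\sum_{i=3}^{g+2}\frac1i .
\end{equation}

\begin{lemma}\label{L:single}
In this setting there is a bounded weight $\omega\ge0$, supported on primes, with $\av{\omega}\gg1$ and $\av{\omega T}\le g(J_1+J_2+o(1))\av{\omega}$, where
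\begin{align*}
J_1&=\mathbb M\int_0^{\alpha_0}\left(1-\frac\alpha\beta\right)\min\left(\frac{\alpha}{\vartheta s},1\right)^2\frac{d\alpha}{\alpha},\\
J_2&=\frac{2}{g+3}\int_{\alpha_0}^{\beta}\left(1-\frac\alpha\beta\right)\left(\frac{g}{\beta-\alpha}+\frac{3}{\theta-\alpha}\right)\frac{d\alpha}{\alpha}.
\end{align*}
\end{lemma}

\begin{proof}
Let $t=t_1+\cdots+t_g$ and $y=\max(\vartheta-t,0)$, and take $\omega=\kappa^{-1}\one_0\Lambda_y^2$. Put $I=\int y^2\,d\mathbf t$. Under the probability measure $y^2d\mathbf t/I$, the variable $s=1-t/\vartheta$ has the law defining $\mathbb M$. Lemmas~\ref{L:transfer} and~\ref{L:selberg}, with \eqref{dickman}, give $\av{\omega}=I+o(1)$.

The part of $\Lambda_y^2T_i$ coming from $\alpha<\alpha_0$ has level $\theta/2$. By Lemma~\ref{L:transfer}, \eqref{split} and Lemma~\ref{L:selberg}(i),(iii), it contributes
\[
\int_\eta^{\alpha_0}\left(1-\frac\alpha\beta\right)\int\min(\alpha,y)^2\,d\sigma^g\,\frac{d\alpha}{\alpha}+o(1)=IJ_1+o(1)
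\]
to $\av{\omega T_i}$. The last step uses \eqref{dickman} and dominated convergence.

For $\alpha_0\le\alpha<\beta$ we introduce a variable $t_0$ for $P_0$. Where $y\ne0$, put $\ell=(\theta-\alpha)/2-t$ and
\[
y_\alpha(t_0,\mathbf t)=y(\mathbf t)\,\frac{\one_{\{t_0<\ell\}}}{\sigma[0,\ell)},
\]
and put $y_\alpha=0$ elsewhere. Since $\sigma[0,\ell)\ge\ell\ge y$, we have $0\le y_\alpha\le1$. Lemma~\ref{L:selberg}(ii) shows that $\omega\le\Lambda_{y_\alpha}^2$, with equality at primes. The rest of $\omega T_i$ is thus at most
\[
\sum_{\alpha\in\xi_i\cap[\alpha_0,\beta)}\left(1-\frac\alpha\beta\right)\Lambda_{y_\alpha}^2,
\]
which is a divisor sum of level $\theta$. The point $\alpha\ge\vartheta$ of $\xi_i$ does not affect $\Lambda_{y_\alpha}$, and
\[
\E\Lambda_{y_\alpha}^2\le\int\frac{y^2}{\ell}\,d\sigma^g\le2\int y^2\left(\frac{1-s}{\beta-\alpha}+\frac{s}{\theta-\alpha}\right)d\sigma^g .
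\]
Here we used convexity and $2\ell=(1-s)(\beta-\alpha)+s(\theta-\alpha)$. By Lemma~\ref{L:transfer}, \eqref{dickman} and \eqref{moments}, this range contributes at most $IJ_2+o(1)$.
\end{proof}

For Theorem~\ref{Th:2} we return to the parameters of Section~\ref{S:aux}, with $\beta$ as in \eqref{beta}. Let $\cJ$ be the disjoint union of $\cB_0,\ldots,\cB_g$, where $\cB_0$ indexes polynomials $X+b$, and $\cB_i$ indexes polynomials of degree $k_i$ for $i\ge1$. There are three cases, one for each part of the theorem:
\begin{enumerate}
\item[(a)] all of $\cB_0,\ldots,\cB_g$ are blocks, and $v=14$;
\item[(b)] $g=1$, $\cB_0$ is a block, $\cB_1=\{*\}$, and $v=14$;
\item[(c)] $\cB_0=\{*\}$, the sets $\cB_1,\ldots,\cB_g$ are blocks, and $v=14+\log(G/g)$.
\end{enumerate}
Define
\[
I_1=\int_1^6\left(\frac1\tau-\frac1{14}\right)F(7-\tau)\,d\tau,\qquad I_2=\int_6^{14}\left(\frac1\tau-\frac1{14}\right)F(14-\tau)\,d\tau .
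\]

\begin{lemma}\label{L:blocks}
In each case there is a bounded weight $\omega\ge0$ with $\av{\omega}\gg1$, supported on those $n$ for which some $P_j(n)$ with $j\in\cB_0$ is prime. In cases (a) and (b) it satisfies
\[
\frac{\av{\omega T}}{\av{\omega}}\le g\,\frac{I_1+4I_2/\beta}{f(7)}+O(\ve).
\]
In case (c) this ratio is $\ll g\log\log(3G/g)$, with an absolute implied constant.
\end{lemma}

\begin{proof}
In cases (a) and (b), write $T_j=T_j'+T_j''$ according as $\alpha<6z$ or $\alpha\ge6z$. By Lemma~\ref{L:linear},
\begin{align*}
\chi_jT_j'&\le\Psi_j':=e^\gamma z\sum_{\alpha\in\xi_j\cap[z,6z)}\left(1-\frac\alpha\beta\right)L^+_{\eta,z,\beta/2-\alpha}(\xi_j),\\
\chi_jT_j''&\le\Psi_j'':=e^\gamma z\sum_{\alpha\in\xi_j\cap[6z,\beta)}\left(1-\frac\alpha\beta\right)L^+_{\eta,z,\beta-\alpha}(\xi_j).
\end{align*}
These are divisor sums of levels $\beta/2$ and $\beta$. (Their coefficients are Riemann integrable because Rosser's weights are defined by linear inequalities.) After multiplication by $w_E$, the levels remain below $\frac12$ and $1$ respectively. Substituting $\alpha=z\tau$ gives
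\begin{equation}\label{Psi}
\E\Psi_j'\le\kappa I_1,\qquad\E\Psi_j''\le\kappa I_2 .
\end{equation}

\emph{Case} (a). Take $\omega=w\Pi\one_{\cG}$. Lemma~\ref{L:transfer} and \eqref{wE} give $\av{w\Pi}=1+O(\ve)$, so $\av{\omega}=1+O(\ve)$ by Lemma~\ref{L:good}. For $l\in\cB_0$ and $j\in\cB_i$ with $i\ge1$, Lemma~\ref{L:transfer}, \eqref{wE} and \eqref{Psi} give
\begin{align*}
\av{\one_lw\chi_jT_j'}&\le\av{\one_lw_{\{l,j\}}\Psi_j'}\le\mu^2\bigl(I_1+O(\ve)\bigr),\\
\av{w\chi_jT_j''}&\le\av{w_{\{j\}}\Psi_j''}\le\mu\bigl(I_2+O(\ve)\bigr).
\end{align*}
Put $U_i=(K\mu)^{-1}\sum_{j\in\cB_i}\chi_jT_j$. We use $\omega\le w\Pi$ for the terms $T_j'$, and $\omega\le(4/\beta+\ve)w$ for the terms $T_j''$. This yields
\[
\av{\omega U_i}\le I_1+4I_2/\beta+O(\ve).
\]
A minimum is at most a weighted mean, so on $\cG$ we have
\begin{equation}\label{select}
\min_{j\in\cB_i}T_j\le\frac{U_i}{Z_{\cB_i}}\le\frac{U_i}{f(7)-2\ve}.
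\end{equation}
Summing over $i$ proves the claim.

\emph{Case} (b). Take $\omega=\kappa^{-1}\chi_*w\Pi\one_{\cG}$. Here $w$ does not depend on $\xi_*$. From $\chi_*\ge e^\gamma zL^-_{\eta,z,\beta/2}(\xi_*)$, Lemma~\ref{L:transfer} and \eqref{wE}, we obtain $\av{\kappa^{-1}\chi_*w\Pi}\ge f(7)-O(\ve)$. Since $\kappa^{-1}\chi_*\le D/\ve$, the set $A\setminus\cG$ contributes $O(\ve^2)$ by Lemma~\ref{L:good}. Hence $\av{\omega}\ge f(7)-O(\ve)$. As in case (a),
\[
\av{\omega T_*}\le\av{\kappa^{-1}w\Pi\Psi_*'}+(4/\beta+\ve)\av{\kappa^{-1}w\Psi_*''}\le I_1+4I_2/\beta+O(\ve).
\]

\emph{Case} (c). Take $\omega=\kappa^{-1}\one_*w\one_{\cG}$. Since $\kappa^{-1}\one_*\le D/\ve$, Lemmas~\ref{L:transfer} and~\ref{L:good} with \eqref{wE} give $\av{\omega}=1+O(\ve)$. Writing $\theta(\alpha)=(1-\alpha)/3$, we have
\[
\omega\chi_jT_j\le\kappa^{-1}w_{\{j\}}\,e^\gamma z\sum_{\alpha\in\xi_j\cap[z,\beta)}\left(1-\frac\alpha\beta\right)L^+_{\eta,1/2,\theta(\alpha)}(\xi_*)\,L^+_{\eta,z,\theta(\alpha)}(\xi_j).
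\]
The right side has level $(2+\beta)/3+2\ve<1$, and the first sieve weight has expectation at most $2\kappa/\theta(\alpha)$. Define $U_i$ as in case (a). As $1-\alpha/\beta\le3\theta(\alpha)$ and $F(s)\ll1+1/s$, we obtain
\[
\av{\omega U_i}\ll\int_z^\beta\left(1+\frac{z}{1-\alpha}\right)\frac{d\alpha}{\alpha}\ll\log v+\frac1v\log\frac{1}{1-\beta}\ll\log\log\frac{3G}{g},
\]
with absolute constants. Now apply \eqref{select}.
\end{proof}

\section{Estimates for the Integrals}

\begin{lemma}\label{L:J}
We have $J_1+J_2\le\Phi_g(u)/\theta$.
\end{lemma}

\begin{proof}
By scaling, $J_1$ and $\theta J_2$ are independent of $\theta$, so it suffices to evaluate them at $\theta=1$. By \eqref{moments},
\[
J_1=\mathbb M\left(\frac12+\log\frac{\alpha_0}{\vartheta s}-\frac{\alpha_0}{\beta}+\frac{2\vartheta s}{3\beta}\right)=\sum_{i=2}^{g+2}\frac1i+\log\frac{1-u}{u}-\frac{1-u}{2}+\frac{u}{g+3}.
\]
Using $\frac{\beta-\alpha}{\alpha(1-\alpha)}=\frac\beta\alpha-\frac{1-\beta}{1-\alpha}$, we find
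\[
J_2=\frac{2g(1+u)}{g+3}\log\frac{2}{1-u}+\frac{6}{g+3}\left(\log\frac{2}{1-u}-u\log\frac{1+3u}{2u}\right).
\]
The sum of these two expressions is $\Phi_g(u)$.
\end{proof}

\begin{lemma}\label{L:I}
We have $I_1+4.004\,I_2<2.99f(7)$.
\end{lemma}

\begin{proof}
By \eqref{Ff}, $s(1-f(s))=\int_{s-1}^\infty(F(t)-1)\,dt$ for $s>2$. Therefore
\[
\Delta:=\int_3^\infty(F(t)-1)\,dt=4-2e^\gamma\log3<0.0866,\qquad f(7)\ge1-\frac\Delta7>0.9876 .
\]
Where the argument of $F$ is at most $3$, we integrate exactly. On the remaining intervals, the weight $1/\tau-1/14$ decreases while the value of $F$ increases with $\tau$. By Chebyshev's integral inequality, we get an upper bound there on replacing $F$ by its mean. Thus
\begin{align*}
I_1&\le\left(1+\frac\Delta3\right)\left(\log4-\frac3{14}\right)+\frac{e^\gamma}{7}\log\frac{27}{4}<1.692,\\
I_2&\le\left(1+\frac\Delta5\right)\left(\log\frac{11}{6}-\frac5{14}\right)+\frac{e^\gamma}{7}\log\frac{14}{11}<0.3147 .
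\end{align*}
It follows that $I_1+4.004\,I_2<2.9521<2.99\cdot0.9876$.
\end{proof}

\section{Proof of Theorem 1}

Choose $\theta<1$ so close to $1$ that $((1+u)G+g\Phi_g(u))/\theta<r+1$, and then fix a sufficiently small $\eta$. Since $G/\beta=(1+u)G/\theta$ and $V\asymp(\log x)^{-g-1}$, Lemmas~\ref{L:richert}, \ref{L:single} and~\ref{L:J} give \eqref{count}.

For \eqref{r_simple}, take $u=g/(G+4g)\le\frac15$, so that $uG=g(1-4u)$. In this range
\[
-\log(1-u)+\frac u2+2u\log\frac{2}{1-u}\le4u,\qquad1-6\log\frac{1+3u}{2u}<0 .
\]
Also $\sum_{i=2}^{g+2}1/i\le\int_{3/2}^{g+5/2}dt/t\le\log(2g/3)+5/(2g)$. Hence
\[
uG+g\Phi_g(u)\le g\log(G+4g)+g\left(\log\frac83+\frac12\right)+\frac52,
\]
and $\log\frac83<1$.

Finally, direct evaluation gives the following upper bounds for $g\Phi_g(u)$.
\[
\begin{array}{c|ccc}
&g=2&g=3&g=4\\ \hline
u=1/6&7.76&12.46&17.48\\
u=1/8&8.20&13.07&18.27\\
u=1/12&8.91&14.09&19.57
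\end{array}
\]
Table~\ref{T:new} follows on taking $u=1/6$ for $k=3$, $u=1/8$ for $4\le k\le8$, and $u=1/12$ for $9\le k\le14$.\qed

\section{Proof of Theorem 2}

With $\beta$ as in \eqref{beta}, we have $4/\beta\le4.004$ and $G/\beta+2.99g<G+3g$. We combine Lemmas~\ref{L:richert}, \ref{L:blocks} and~\ref{L:I}, and apply the pigeonhole principle to the finitely many choices of indices. This gives the following.

\begin{lemma}\label{L:box}
There is a $K=K(G)$ such that, for every admissible family as in case (a), (b) or (c), there are $j_i\in\cB_i$ $(0\le i\le g)$ and infinitely many $n$ with
\[
P_{j_0}(n)\text{ prime},\qquad\Omega\bigl(P_{j_1}(n)\cdots P_{j_g}(n)\bigr)\le r .
\]
Here $r=G+3g-1$ in cases (a) and (b), and $r\le G+C_0\,g\log\log(3G/g)$ in case (c).
\end{lemma}

Let $W$ be the product of the primes up to $K(G+1)$. The families constructed below consist of primitive polynomials and have total degree at most $K(G+1)$. Any fixed prime divisor of their product must therefore divide $W$, and it suffices to exhibit one value of the product coprime to $W$.

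We also need a theorem of Erd\H os~\cite[Theorem 1]{Erd}. Let $V_1,\ldots,V_s$ be finite sets of size at least $N$, and suppose that $\cE\subset V_1\times\cdots\times V_s$ contains no product of $s$ sets of size $M$. Then
\begin{equation}\label{erdos}
\#\cE\ll_{s,M}N^{-1/M^{s-1}}\prod_i\#V_i .
\end{equation}
(Unequal sizes reduce to equal ones by averaging over subsets of size $N$.) We take $M=2(g+1)K$. In each part of the theorem, call an admissible choice \emph{exceptional} if the conclusion fails for it.

\emph{Part} (a). Let $\cE$ consist of the integer vectors $(b_0,b_0+a_1,\ldots,b_0+a_g)$ such that $(a_1,\ldots,a_g)\in[-B,B]^g$ is exceptional, $1\le b_0\le B$, and $b_0\prod_ih_i(b_0+a_i)$ is coprime to $W$. By admissibility and the Chinese remainder theorem, each exceptional vector gives at least $\lfloor B/W\rfloor$ elements of $\cE$.

Suppose that $\cE$ contains a product $C_0'\times\cdots\times C_g'$ of sets of size $M$. Write $h_0=X$. Distinct translates of a nonconstant polynomial are not proportional. We can therefore choose greedily $K$ elements $b$ from each $C_i'$ so that the resulting polynomials $h_i(X+b)$ are pairwise nonproportional. Their product is coprime to $W$ at $X=0$, so they form an admissible family as in case (a). Lemma~\ref{L:box} gives $b_i\in C_i'$ and infinitely many primes $p=n+b_0$ with
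\[
\Omega\Bigl(\prod_{i=1}^gh_i(p+b_i-b_0)\Bigr)\le G+3g-1 .
\]
This contradicts $(b_0,\ldots,b_g)\in\cE$. Hence $\#\cE\ll_GB^{g+1-\delta}$ by \eqref{erdos}, and the number of exceptional vectors is $O_G(B^{g-\delta})$.

\emph{Part} (b). Suppose that $K+1$ exceptional integers lie in one class modulo $W$. Choose $K$ of them, $a_1,\ldots,a_K$, so that no $X-a_j$ is proportional to $h$. There is an integer $c$ with $c\,h(c+a_1)$ coprime to $W$. Then $h(X)\prod_j(X-a_j)$ is coprime to $W$ at $X=c+a_1$, and we are in case (b). Lemma~\ref{L:box} gives a $j$ and infinitely many primes $p=n-a_j$ with $\Omega(h(p+a_j))\le k+2$, a contradiction. So there are at most $KW$ exceptional integers.

\emph{Part} (c). For each $c$ modulo $W$, let $\cE_c$ be the set of exceptional $(h_1,\ldots,h_g)$ with $c\prod_ih_i(c)$ coprime to $W$. These $W$ sets cover all the exceptions. Suppose that $\cE_c$ contains a product of $g$ sets of size $M$. Proportional primitive polynomials agree up to sign, so we can choose $K$ members of each set, all pairwise nonproportional. Together with $X$ they form an admissible family as in case (c), and Lemma~\ref{L:box} gives a contradiction. There are $\asymp_G B^{k_i+1}$ polynomials of degree $k_i$ with coefficients in $[-B,B]$, so \eqref{erdos} gives $\#\cE_c\ll_GB^{G+g-\delta}$.\qed

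\section{Concluding Remarks}

One would like the bound $G+O(g)$ for \emph{every} $H$, and we have not proved this. Lemma~\ref{L:box} does not say which member of a block succeeds, so no prescribed polynomial can be excluded from the exceptional sets. The argument also sifts all the blocks at once, and so does not give a count of the order in \eqref{count}.

The constant $3$ in Theorem~\ref{Th:2}(a) has not been optimized. A large part of it comes from the factor $4$ in Lemma~\ref{L:good}, which is the loss in an upper bound sieve for primes at level $x^{1/2}$. We do not know whether $k+2$ can be replaced by $k+1$ in part (b).

\begin{thebibliography}{99}

\bibitem{ABT} R.\ Arratia, A.\ D.\ Barbour and S.\ Tavar\'e, \emph{Logarithmic Combinatorial Structures: a Probabilistic Approach}, European Mathematical Society, 2003.

\bibitem{BFM} W.\ D.\ Banks, T.\ Freiberg and J.\ Maynard, On limit points of the sequence of normalized prime gaps, \emph{Proc.\ London Math.\ Soc.} \textbf{113} (2016), 515--539.

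\bibitem{BF} J.\ Br\"udern and \'E.\ Fouvry, Le crible \`a vecteurs, \emph{Compositio Math.} \textbf{102} (1996), 337--355.

\bibitem{Chen} J.-R.\ Chen, On the representation of a larger even integer as the sum of a prime and the product of at most two primes, \emph{Sci.\ Sinica} \textbf{16} (1973), 157--176.

\bibitem{DH} H.\ G.\ Diamond and H.\ Halberstam, \emph{A Higher-Dimensional Sieve Method}, Cambridge University Press, 2008.

\bibitem{Erd} P.\ Erd\H os, On extremal problems of graphs and generalized graphs, \emph{Israel J.\ Math.} \textbf{2} (1964), 183--190.

\bibitem{FK} C.\ S.\ Franze and P.\ H.\ Kao, Almost-prime values of reducible polynomials at prime arguments, arXiv:1812.11280.

\bibitem{FI} J.\ Friedlander and H.\ Iwaniec, \emph{Opera de Cribro}, American Mathematical Society, 2010.

\bibitem{GKKL} A.\ Granville, D.\ M.\ Kane, D.\ Koukoulopoulos and R.\ J.\ Lemke Oliver, Best possible densities of Dickson $m$-tuples, as a consequence of Zhang--Maynard--Tao, in \emph{Analytic Number Theory}, Springer, 2015, 133--144.

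\bibitem{HR} H.\ Halberstam and H.-E.\ Richert, \emph{Sieve Methods}, Academic Press, 1974.

\bibitem{HB} D.\ R.\ Heath-Brown, Almost-prime $k$-tuples, \emph{Mathematika} \textbf{44} (1997), 245--266.

\bibitem{Irv} A.\ J.\ Irving, Almost-prime values of polynomials at prime arguments, \emph{Bull.\ London Math.\ Soc.} \textbf{47} (2015), 593--606.

\bibitem{Kao} P.-H.\ Kao, Almost-prime polynomials with prime arguments, arXiv:1606.03505.

\bibitem{May1} J.\ Maynard, Almost-prime $k$-tuples, \emph{Mathematika} \textbf{60} (2014), 108--138.

\bibitem{May2} J.\ Maynard, Small gaps between primes, \emph{Ann.\ of Math.} \textbf{181} (2015), 383--413.

\bibitem{Ric} H.-E.\ Richert, Selberg's sieve with weights, \emph{Mathematika} \textbf{16} (1969), 1--22.

\end{thebibliography}

\end{document}
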